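\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\bo}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Multipeakon dynamics and peakon resolution for the Camassa--Holm equation with internal degrees of freedom}
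\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Euler--Bernoulli beam gives rise to a Camassa--Holm equation with an internal degree of freedom, which is the two-generator Minkowski case of a family of flows in Clifford algebras. Karlson and Szmigielski recently determined its long-time behaviour for two peakons. We determine it for any number of positive peakons and, more generally, for all pairs of finite positive measures whose ratio has a logarithm of bounded variation.

Every such solution resolves in $H^1$ into a finite or infinite train of peakons, one for each eigenfrequency of the beam, and the train carries all the mass. The limiting amplitudes and positions are produced by a chain of Darboux transformations in the time variable. The mean velocities are distinct, and they are the values of a Martin function determined by the spectral invariants.

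For $N$ peakons we integrate the equations of motion in Riemann theta functions of genus at most $N/2$, and we prove exponential convergence to a quasi-periodic motion with an explicit rate. When the number of peakons is even or infinite, every amplitude keeps oscillating unless the solution is a scalar Camassa--Holm solution.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the long-time behaviour of the system
\begin{align}
&m_t=(um)_x+u_xm-vm, & n_t&=(un)_x+u_xn+vn, \label{eq:pde}\\
&u_{xx}-4u=m+n, & v_x&=n-m, \label{eq:con}
\end{align}
which Beals and Szmigielski \cite{BS1} obtained by deforming the Euler--Bernoulli beam isospectrally.\footnote{Geng and Wang \cite{GW} had found an equivalent system from a $4\times4$ Lax pair.} It belongs to a family of flows in Clifford algebras \cite{BS2,HNS}. For $m=n$ the field $v$ vanishes, and what remains is a rescaled Camassa--Holm (CH) equation \cite{CH}.

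For the CH equation the long-time picture is known. Multipeakons separate into free particles \cite{BSS}. Eckhardt and Teschl \cite{ET}, confirming a conjecture of McKean, showed that solutions with integrable momentum split into a train of peakons. In both cases each emerging peakon has a constant amplitude, and its velocity is a reciprocal eigenvalue.

Much less is known for \eqref{eq:pde}. The spectral theory of the beam and the discrete inverse problem are treated in \cite{BS1}, and \cite{HNS} studies Euclidean signature and a short-pulse limit. An exchange of energy between two distant peakons was observed numerically in \cite{BS2}. Karlson and Szmigielski \cite{KS} then proved that two positive peakons separate, that their amplitudes converge exponentially to a periodic orbit given by elliptic functions, and that their distance eventually grows over each period. Their method reduces the internal motion to one degree of freedom. They list the case $N>2$, including theta function formulas, as an open problem.

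We solve that problem and also treat general initial data. For finite positive measures $m_0,n_0$ such that $\log(dm_0/dn_0)$ has bounded variation, we prove that
\begin{equation}\label{eq:intro}
\Big\|u(\cdot,t)+\frac14\sum_{k=1}^{N}\hat s_k(t)\,e^{-2|\cdot-q_k(t)|}\Big\|_{H^1(\R)}\to0,\qquad \frac{q_k(t)}t\to\gamma(z_k),\qquad t\to\infty .
\end{equation}
Here $N\le\infty$ is the number of points in the support, and $z_1>z_2>\dots$ are the reciprocal eigenfrequencies of the beam. The functions $\hat s_k$ and $q_k$ are computed algebraically from the norming vectors of the eigenfunctions, and $\gamma$ solves a Dirichlet problem that depends only on conserved quantities.

Two features distinguish the problem from the scalar case. The norming vectors solve a Dirac system in $t$, whose potential depends on the solution. Also, peaks can remain bound to each other forever (Example~\ref{ex:pair}), so that \eqref{eq:intro} requires some hypothesis relating $m_0$ to $n_0$.

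The paper is arranged as follows.
\begin{enumerate}
\item In Section~\ref{sec:lax} we construct the global solution and write the Lax pair with integral operators.
\item In Section~\ref{sec:fp} we show that each eigenfunction of the beam stays exponentially localized, uniformly in time (Lemma~\ref{lem:loc}).
\item In Section~\ref{sec:lim} we define the limiting amplitudes and positions and compute the mean velocities (Theorem~\ref{thm:speed}).
\item Section~\ref{sec:N} treats $N$ peakons. Theorem~\ref{thm:exact} gives the exact solution in theta functions, and Theorem~\ref{thm:Nasym} gives its asymptotics.
\item Section~\ref{sec:inf} contains the main result, Theorem~\ref{thm:res}, which includes \eqref{eq:intro}. Its proof rests on an integral inequality for products of $2\times2$ matrices that is uniform in the number of factors (Lemma~\ref{lem:key}).
\item In Section~\ref{sec:deg} we prove that the oscillations persist and discuss degenerate data. Two longer verifications are left to the appendices.
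\end{enumerate}

\section{Lax pair formulation; measure-valued solutions}\label{sec:lax}
Let $m,n$ be finite nonnegative measures on $\R$. As in \cite{BS1,KS}, we solve \eqref{eq:con} by
\[
u(x)=-\frac14\int e^{-2|x-y|}\,d(m+n)(y),\qquad v(x)=\frac12\int\sgn(x-y)\,d(n-m)(y).
\]
At an atom, $u_x$ and $v$ stand for the means of their one-sided limits, so $\sgn0=0$. We write
\[
M=\begin{pmatrix}0&n\\m&0\end{pmatrix},\quad \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad G(x)=\tfrac12e^{-|x|},
\]
and put $I_1=(m+n)(\R)$ and $v_+=\frac12(n-m)(\R)$.

\begin{definition}
The initial data are \emph{admissible} if $m_0=e^{\theta}r$ and $n_0=e^{-\theta}r$, where $r\neq0$ is a finite nonnegative Borel measure and $\theta:\R\to\R$ has bounded variation. We denote by $N\le\infty$ the number of points in the support of $r$.
\end{definition}

Every multipeakon with positive masses $m_j,n_j$ is admissible. The measure $r$ need not be compactly supported, and it may be smooth or singular.

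We look for $m(t)$ and $n(t)$ as the images of $\alpha^2m_0$ and $\beta^2n_0$ under a map $\xi\mapsto X(\xi,t)$. Put
\[
\varrho_{\xi\zeta}=e^{-|X(\xi)-X(\zeta)|},\qquad \eps_{\xi\zeta}=\sgn(\xi-\zeta).
\]
In integrals over the label $\zeta$ we abbreviate $dm=\alpha^2dm_0$ and $dn=\beta^2dn_0$. The equations of characteristics are
\begin{equation}\label{eq:lag}
\begin{aligned}
\dot X(\xi)&=\frac14\int\varrho_{\xi\zeta}^2\,(dm+dn),\\
\frac{\dot\alpha}{\alpha}(\xi)&=\frac14\int\eps_{\xi\zeta}\big[(\varrho_{\xi\zeta}^2+1)\,dm+(\varrho_{\xi\zeta}^2-1)\,dn\big],\\
\frac{\dot\beta}{\beta}(\xi)&=\frac14\int\eps_{\xi\zeta}\big[(\varrho_{\xi\zeta}^2-1)\,dm+(\varrho_{\xi\zeta}^2+1)\,dn\big],
\end{aligned}
\end{equation}
with $X=\xi$ and $\alpha=\beta=1$ at $t=0$.

\begin{lemma}\label{lem:exist}
For all finite nonnegative $m_0,n_0$, the system \eqref{eq:lag} has a unique solution $(X-\xi,\log\alpha,\log\beta)$ in the space of bounded Borel functions, defined for all $t\in\R$. It conserves $I_1$ and solves \eqref{eq:pde} in the sense of distributions.
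\end{lemma}
\begin{proof}
The right-hand sides are locally Lipschitz in the supremum norm. By antisymmetry,
\[
\dot I_1=\frac12\iint\eps_{\xi\zeta}\big[\varrho_{\xi\zeta}^2\,d(m+n)(\xi)\,d(m+n)(\zeta)+d(m-n)(\xi)\,d(m-n)(\zeta)\big]=0 .
\]
Hence the right-hand sides are bounded by $I_1/2$ and the solution is global. The map $X$ is the flow of the Lipschitz field $-u$, so it is increasing and $\eps_{\xi\zeta}=\sgn(X(\xi)-X(\zeta))$. Therefore $2\dot\alpha/\alpha=(u_x-v)\circ X$ and $2\dot\beta/\beta=(u_x+v)\circ X$, which gives \eqref{eq:pde}.
\end{proof}

By the solution we always mean this one. For point masses, \eqref{eq:lag} is the peakon system of \cite{KS}.

Define integral operators $L:L^2(m_0)\to L^2(n_0)$, $P_m$ on $L^2(m_0)$ and $P_n$ on $L^2(n_0)$ by the respective kernels
\[
\tfrac12\beta(\xi)\varrho_{\xi\eta}\alpha(\eta),\qquad
\tfrac12\alpha(\xi)\eps_{\xi\eta}\varrho_{\xi\eta}\alpha(\eta),\qquad
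\tfrac12\beta(\xi)\eps_{\xi\eta}\varrho_{\xi\eta}\beta(\eta).
\]
Operators of this kind were used for the scalar equation in \cite{Li}. Set
\[
\LL=\begin{pmatrix}0&L^*\\L&0\end{pmatrix},\quad P=\diag(P_m,P_n),\quad f=e^{X}\diag(\alpha,\beta),\quad h=e^{-X}\diag(\alpha,\beta),
\]
and write $\langle a,b\rangle=\int a^T\diag(dm_0,dn_0)\,b$ for column- or matrix-valued $a,b$. Then $\LL$ is symmetric and $P$ is antisymmetric.

The kernels and their time derivatives are $O(e^{-|\xi-\eta|})$, locally uniformly in $t$. So the operators also act boundedly on functions that are $O(e^{\xi})$, and on functions that are $O(e^{-\xi})$. The pairing between these two classes converges absolutely, and the symmetry relations remain valid by Fubini's theorem.

\begin{proposition}\label{prop:lax}
For all finite nonnegative data,
\[
\dot\LL=[P,\LL],\qquad \dot f=Pf+\LL f\sigma_1-\frac{v_+}2f\sigma_3,\qquad \dot h=Ph-\LL h\sigma_1+\frac{v_+}2h\sigma_3 .
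\]
\end{proposition}
The verification is in Appendix~\ref{app:lax}.

\section{Forward spectral problem; positive measures}\label{sec:fp}
\subsection{The transition matrix}
The transition matrix of the equation $\Phi''=(\bo+\lambda M)\Phi$ is
\begin{equation}\label{eq:A}
A(\lambda)=\bo+\sum_{l\ge1}\Big(\frac\lambda2\Big)^l\int_{x_1>\dots>x_l}\ \prod_{i=1}^{l-1}\big(1-e^{-2(x_i-x_{i+1})}\big)\,M(dx_1)\cdots M(dx_l).
\end{equation}
The $l$-th term has norm at most $(|\lambda|I_1/2)^l/l!$. All Taylor coefficients are nonnegative, the diagonal entries are even, and the other two are odd. Put
\begin{equation}\label{eq:R}
\Delta=\tr(A\sigma_1)=A_{12}+A_{21},\qquad R=\tfrac14\Delta^2+\det A=\tfrac14(A_{12}-A_{21})^2+A_{11}A_{22}.
\end{equation}
For a function $w(t)$ let $J[w](z)=\frac w2\sigma_3+z\sigma_1$. The next equation appears in \cite{BS2} for compactly supported measures. We derive it for the solutions of Lemma~\ref{lem:exist}.

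\begin{proposition}\label{prop:A}
$\frac{d}{dt}(A\sigma_1)=\big[J[v_+](1/\lambda),A\sigma_1\big]$. In particular, $\Delta$ and $R$ do not depend on $t$.
\end{proposition}
\begin{proof}
Let $\Phi(x)=e^x\bo+\lambda\int_{y<x}\sinh(x-y)M(dy)\Phi(y)$. Iteration shows that $\Phi=O(e^x)$ and $A=\bo+\frac\lambda2\int e^{-y}M(dy)\Phi(y)$. Hence $\Phi=e^xA-\lambda G*(M\Phi)$. For $\Psi=\diag(\alpha,\beta)\,\Phi\circ X$ these identities read
\[
A=\bo+\tfrac\lambda2\sigma_1\langle h,\Psi\rangle,\qquad \Psi=fA-\lambda\LL\Psi .
\]
Eliminating $\Psi$, we find for small $\lambda$
\[
(A\sigma_1)^{-1}=\sigma_1-\tfrac\lambda2H,\qquad H=\sum_{l\ge0}(-\lambda)^lH_l,\qquad H_l=\langle h,\LL^lf\rangle .
\]
Proposition~\ref{prop:lax} gives $\dot H_l=\frac{v_+}2[\sigma_3,H_l]-[\sigma_1,H_{l+1}]$. With $J=J[v_+](1/\lambda)$ this is $\dot H=[J,H]-\lambda^{-1}[\sigma_1,H_0]$. Since $H_0=\frac12I_1\bo-v_+\sigma_3$, we have $\frac12[\sigma_1,H_0]=[J,\sigma_1]$. So $(A\sigma_1)^{-1}$ satisfies the Lax equation for small $\lambda\neq0$, and the claim follows by inversion and analytic continuation.
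\end{proof}

\subsection{Eigenfunctions; time evolution and localization}
From now on the data are admissible unless we say otherwise. Constants, including those in $O(\cdot)$ and $\asymp$, may depend on the data and on the index $k$, but not on $t$.

Let $L_r$ be the operator with kernel $G(x-y)$ on $L^2(r)$. It is positive definite, because $G$ has a positive Fourier transform, and its trace is $r(\R)/2$. At $t=0$ the operator $L$ is unitarily equivalent to $e^{-\theta/2}L_re^{\theta/2}$. Hence $L$ is of trace class, injective, and has dense range. It has $N$ positive singular values $z_1\ge z_2\ge\dots$, which are conserved by Proposition~\ref{prop:lax}.

Let $\mathbf e_k(t)$ solve $\dot{\mathbf e}_k=P\mathbf e_k$, starting from a pair of real unit singular vectors for $z_k$. Then $\LL\mathbf e_k=z_k\mathbf e_k$ for all $t$. Thus $\mathbf e_k=\diag(\alpha,\beta)\,\Phi_k\circ X$, where $\Phi_k=(\varphi_k,\psi_k)^T$ satisfies
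\begin{equation}\label{eq:eig}
z_k\Phi_k=G*(M\Phi_k),\qquad\int\varphi_k^2\,dm=\int\psi_k^2\,dn=1 .
\end{equation}
By the Cauchy--Schwarz inequality, $\Phi_k$ is bounded and Lipschitz on $\R$, uniformly in $t$.

\begin{lemma}\label{lem:loc}
The $z_k$ are simple. The limit $b_k=(b_k^+,b_k^-)^T=\lim_{x\to\infty}e^x\Phi_k(x)$ exists, and we may choose the sign of $\Phi_k$ so that $b_k^\pm>0$. Moreover, for all $t\in\R$,
\begin{equation}\label{eq:loc}
\dot b_k=J[v_+](z_k)\,b_k,\qquad b_k^+\asymp b_k^-,\qquad |\Phi_k(x,t)|\le C\exp\big(-\big|x-\log|b_k(t)|\big|\big),
\end{equation}
and $b_k(t)\to0$ as $t\to-\infty$.
\end{lemma}
\begin{proof}
We drop the index $k$. Consider \eqref{eq:eig} on a half-line $[x_0,\infty)$ of mass less than $z$. It is a contracting fixed point equation, both in the supremum norm and in the norm $\sup e^x|\Phi|$. Hence $\Phi=O(e^{-x})$, and in the same way $\Phi=O(e^x)$. So $b$ and $\tilde b=\lim_{x\to-\infty}e^{-x}\Phi$ exist, and
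\[
b=(2z)^{-1}\sigma_1\langle f,\mathbf e\rangle,\qquad \tilde b=(2z)^{-1}\sigma_1\langle h,\mathbf e\rangle .
\]
Proposition~\ref{prop:lax} gives $\dot b=Jb$ and $\dot{\tilde b}=-J\tilde b$, with $J=J[v_+](z)$. Since $J$ is symmetric, $b\cdot\tilde b$ is constant.

Equation \eqref{eq:eig} can now be written as $e^x\Phi(x)=b-\frac1{2z}\int_{y>x}(1-e^{-2(y-x)})M(dy)\,e^y\Phi(y)$. Iteration yields $e^x\Phi(x)=F(x,z)\,b$, where
\begin{equation}\label{eq:F}
F(x,z)=\bo+\sum_{l\ge1}\Big(\frac{-1}{2z}\Big)^l\int_{x=x_0<x_1<\dots<x_l}\ \prod_{i=1}^l\big(1-e^{-2(x_i-x_{i-1})}\big)\,M(dx_1)\cdots M(dx_l).
\end{equation}
In particular $b\ne0$ and $|\Phi(x)|\le C|b|e^{-x}$, with $C=e^{I_1/(2z)}$.

Letting $x\to-\infty$ gives $F(-\infty,z)\,b=0$. The diagonal entries of $F(-\infty,z)$ are at least $1$, and the other two lie in $[-C,0]$. This fixes the direction of $b$, so $z$ is simple, and it shows that $b^+/b^-\in[C^{-1},C]$. By reflection, the same bound holds for the components of $\tilde b$, and $|\Phi(x)|\le C|\tilde b|e^x$. Therefore $|b||\tilde b|\asymp|b\cdot\tilde b|\asymp1$, which proves \eqref{eq:loc}. Finally, $\frac d{dt}(b^+b^-)=z|b|^2\ge2z\,b^+b^-$, so $b\to0$ as $t\to-\infty$.
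\end{proof}

Simplicity of the beam spectrum is also proved in \cite{BS1}.

\section{The limiting system; asymptotic velocities}\label{sec:lim}
\subsection{A chain of Darboux transformations}
Starting from $v_0=v_+$, we define recursively
\begin{equation}\label{eq:chain}
\begin{gathered}
y_k=\begin{pmatrix}y_k^+\\y_k^-\end{pmatrix}=\Big(\bo-\frac{\hat M_{k-1}}{2z_k}\Big)\cdots\Big(\bo-\frac{\hat M_1}{2z_k}\Big)b_k,\qquad
\hat M_k=\begin{pmatrix}0&\hat n_k\\\hat m_k&0\end{pmatrix},\\
\hat m_k=2z_k\frac{y_k^-}{y_k^+},\qquad \hat n_k=2z_k\frac{y_k^+}{y_k^-},\qquad q_k=\tfrac12\log(2z_k\,y_k^+y_k^-),\qquad v_k=v_{k-1}+\hat m_k-\hat n_k .
\end{gathered}
\end{equation}
We also put $\hat s_k=\hat m_k+\hat n_k$. This is a dressing chain in the sense of Veselov and Shabat \cite{VS}, for a Dirac system whose independent variable is $t$.

\begin{lemma}\label{lem:chain}
The quantities \eqref{eq:chain} are defined for all $t\in\R$, and
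\[
\dot y_k=J[v_{k-1}](z_k)\,y_k,\qquad \hat m_k\asymp\hat n_k\asymp1,\qquad |y_k^\pm|\asymp|b_k|\asymp e^{q_k},\qquad \dot q_k=\tfrac14\hat s_k .
\]
Multiplication by $\bo-\hat M_k/(2z)$ maps solutions of $\dot y=J[v_{k-1}](z)y$ to solutions of $\dot y=J[v_k](z)y$.
\end{lemma}
\begin{proof}
Assume the lemma for all smaller indices. Then $v_{k-1}$ is bounded and $y_k$ solves the stated equation. The factors in \eqref{eq:chain} are bounded and have determinants $1-z_j^2/z_k^2\ne0$, so $|y_k|\asymp|b_k|$. Thus $y_k^+y_k^-$ vanishes at $-\infty$ and has derivative $z_k|y_k|^2>0$, so it is positive.

The function $\chi=\log(y_k^+/y_k^-)$ solves
\begin{equation}\label{eq:chi}
\dot\chi=v_{k-1}-2z_k\sinh\chi=\tfrac12(v_{k-1}+v_k)
\end{equation}
on all of $\R$. It satisfies $2z_k|\sinh\chi|\le\sup|v_{k-1}|$, since otherwise it would blow up in finite backward time. This gives the bounds, and $\dot q_k=z_k\cosh\chi=\hat s_k/4$.

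Put $W=\bo-\hat M_k/(2z)$. Using $[\sigma_1,\hat M_k]=(v_k-v_{k-1})\sigma_3$ and \eqref{eq:chi}, we obtain
\[
J[v_k](z)W-WJ[v_{k-1}](z)=-\frac{v_k+v_{k-1}}{4z}\,\sigma_3\hat M_k=\dot W .\qedhere
\]
\end{proof}

The estimate in \eqref{eq:loc} now takes the form
\begin{equation}\label{eq:locq}
|\Phi_k(x,t)|\le Ce^{-|x-q_k(t)|}.
\end{equation}

\subsection{Mean velocities}
Let $U(t,z)$ be the fundamental matrix of $\dot y=J[v_+](z)y$ with $U(0,z)=\bo$. Define the conserved sets
\[
\Sigma=\{z\in\ii\R\setminus\{0\}:R(1/z)>0\},\qquad\mathcal Z=\{0\}\cup\{z\ne0:R(1/z)=0\}.
\]
Since $R(0)=1$, the set $\mathcal Z$ is compact and countable, and $\Sigma$ contains all large imaginary $z$. By \eqref{eq:R}, $\mathcal Z$ contains no positive number.

\begin{proposition}\label{prop:martin}
There is exactly one continuous function $\gamma$ on $\CC\setminus\mathcal Z$ that vanishes on $\Sigma$, is harmonic elsewhere, and differs from $|\re z|$ by a bounded function. It satisfies
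\[
\gamma(z)=\lim_{t\to\infty}t^{-1}\log\|U(t,z)\|\ \ge\ |\re z| .
\]
\end{proposition}
The proof is in Appendix~\ref{app:martin}. The function $\gamma$ is a Martin function with pole at infinity. The general connection between such functions and growth rates of solutions is developed in \cite{EL}.

\begin{theorem}\label{thm:speed}
As $t\to\infty$, $q_k(t)/t\to c_k:=\gamma(z_k)$. Moreover, $c_k\ge z_k$ and $c_1>c_2>\cdots$.
\end{theorem}
\begin{proof}
For $t\ge0$ the entries of $U(t,z_k)$ are nonnegative, and $b_k(0)$ has positive components. Hence $e^{q_k}\asymp|b_k|\asymp\|U(t,z_k)\|$, which gives the limit and the lower bound.

Let $j<k$. From \eqref{eq:loc},
\[
\frac d{dt}\big(z_jb_j^\pm b_k^\mp-z_kb_j^\mp b_k^\pm\big)=(z_j^2-z_k^2)\,b_j^\mp b_k^\mp>0,
\]
and the expression in parentheses vanishes at $-\infty$. So the bounded positive functions $\nu_k^\pm=z_kb_k^\pm/b_k^\mp$ satisfy $\nu_j^\pm>\nu_k^\pm$. Consequently
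\[
z_j^2-z_k^2=\nu_j^+\nu_j^--\nu_k^+\nu_k^-\le C\big(\nu_j^++\nu_j^--\nu_k^+-\nu_k^-\big)=C\,\frac d{dt}\log\frac{b_j^+b_j^-}{b_k^+b_k^-}.
\]
Averaging in time gives $c_j>c_k$.
\end{proof}

\begin{example}
For one peakon, $R=1+\lambda^2(m_1-n_1)^2/16$ and $z_1^2=m_1n_1/4$. Then $\gamma(z)=\sqrt{z^2+(m_1-n_1)^2/16}$ for $z>0$, and $c_1=(m_1+n_1)/4$, in agreement with \eqref{eq:lag}.
\end{example}

\subsection{Identification of the limit}
The next lemma shows that if the mass concentrates at all, it does so with the amplitudes and positions \eqref{eq:chain}.

\begin{lemma}\label{lem:id}
Fix a finite $K\le N$. Suppose that, for large $t$, a right half-line (or $\R$) is divided into intervals $Z_1,\dots,Z_K$, numbered from the right, and that there are points $x_k\in Z_k$ with
\[
\operatorname{dist}(q_k,\R\setminus Z_k)\to\infty,\qquad\int_{Z_k}\min(1,|x-x_k|)\,d(m+n)\to0\qquad(t\to\infty).
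\]
Then $x_k-q_k\to0$ and $M(Z_k)-\hat M_k\to0$. If $M$ is supported on $\{x_1,\dots,x_K\}$, both differences are $O(E)$, where $E=\max_ke^{-2(x_k-x_{k+1})}$.
\end{lemma}
\begin{proof}
Write $M_k=M(Z_k)$, with entries $m_k,n_k$, and $(\varphi,\psi)^T=\Phi_k(x_k)$. Let $\delta$ stand for any quantity that tends to $0$. By \eqref{eq:eig}, \eqref{eq:locq} and the Lipschitz bound on $\Phi_k$,
\begin{equation}\label{eq:three}
m_k\varphi^2=1+\delta,\qquad n_k\psi^2=1+\delta,\qquad z_k\varphi=\tfrac12n_k\psi+\delta .
\end{equation}
So $|\varphi|,|\psi|,m_k,n_k\asymp1$ and $m_kn_k=4z_k^2+\delta$. By \eqref{eq:locq}, $x_k-q_k=O(1)$, and thus $x_k-x_{k+1}\to\infty$.

Consider the series \eqref{eq:F} at $x=x_k$. Terms with two points in the same interval, counting the base point, contribute $\delta$. Factors joining different intervals can be replaced by $1$, with an error $\delta$. Hence
\begin{equation}\label{eq:Fprod}
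F(x_k,z_k)=\Big(\bo-\frac{M_{k-1}}{2z_k}\Big)\cdots\Big(\bo-\frac{M_1}{2z_k}\Big)+\delta .
\end{equation}
By induction, $M_j=\hat M_j+\delta$ for $j<k$. Since $|y_k^\pm|\asymp|b_k|$, we get $e^{x_k}\varphi=y_k^+(1+\delta)$ and $e^{x_k}\psi=y_k^-(1+\delta)$. Then \eqref{eq:three} gives
\[
m_k=\frac{e^{2x_k}}{(y_k^+)^2}(1+\delta),\qquad n_k=\frac{e^{2x_k}}{(y_k^-)^2}(1+\delta).
\]
Multiplying these, we find $e^{2x_k}=2z_ky_k^+y_k^-(1+\delta)$, and the first claim follows.

If $M$ is supported on the points $x_j$, then \eqref{eq:locq} gives $|\Phi_k(x_j)|\le Ce^{-|x_j-x_k|}$. So every $\delta$ in \eqref{eq:three} and \eqref{eq:Fprod} is $O(E)$, and the same argument gives the second claim.
\end{proof}

\section{\texorpdfstring{$N$}{N} peakons; theta function formulas}\label{sec:N}
In this section $2\le N<\infty$ and $M=\sum_kM_k\delta_{x_k}$, with all masses $m_k,n_k$ positive. We number the peaks from the right, $x_1>\dots>x_N$, which is opposite to the convention of \cite{KS}.

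By \eqref{eq:eig} and \eqref{eq:locq}, some peak lies within a bounded distance of each $q_k$. The $N$ points $q_k$ separate by Theorem~\ref{thm:speed}, and there are only $N$ peaks. Hence $x_k=q_k+O(1)$ as $t\to\infty$. Lemma~\ref{lem:id}, with cuts at the midpoints, gives
\begin{equation}\label{eq:OE}
x_k-q_k=O(E),\qquad M_k-\hat M_k=O(E),\qquad E\to0 .
\end{equation}
It remains to compute $b_k$, $q_k$ and $\hat M_k$.

\subsection{Products of one-peakon factors}
\begin{definition}
A \emph{$K$-fold product} is a product $B$, in any order, of $K$ matrices
\[
W_j=\bo+\frac\lambda2\begin{pmatrix}0&n_j\\m_j&0\end{pmatrix},\qquad m_j,n_j>0,\quad m_jn_j=4z_j^2,\quad j=1,\dots,K,
\]
with $\sum_j(m_j+n_j)\le I_1$. We put $\Delta_B=B_{12}+B_{21}$ and $p_K(\lambda)=\prod_{j\le K}(1+\lambda z_j)$.
\end{definition}
In the theory of total positivity in loop groups, such factors are called whirls \cite{LP}. The definition and the next lemma will also be used when $N=\infty$.

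\begin{lemma}\label{lem:prod}
Let $B$ be a $K$-fold product and $i\in\{1,2\}$. The zeros of $B_{ii}$ are simple and of the form $\pm\ii\tau_j$ with $\tau_j>0$, and
\begin{equation}\label{eq:pf}
\frac{\Delta_B}{B_{ii}}=w_0\lambda+\sum_{j=1}^{\lfloor K/2\rfloor}\frac{2w_j\lambda}{\lambda^2+\tau_j^2},\qquad w_j\ge\frac{2|p_K(\ii\tau_j)|}{|B_{ii}'(\ii\tau_j)|}\quad(j\ge1).
\end{equation}
Here $w_0>0$ if $K$ is odd, and $w_0=0$ if $K$ is even.
\end{lemma}
\begin{proof}
Let $\re\lambda>0$. Acting on $(y^+,y^-)^T$, the factor $W_j$ multiplies the coordinates $\sqrt{m_j}\,y^+\pm\sqrt{n_j}\,y^-$ by $1\pm\lambda z_j$. Since $|1+\lambda z_j|>|1-\lambda z_j|$, it maps nonzero vectors with $\re(y^+\overline{y^-})\ge0$ to vectors with $\re(y^+\overline{y^-})>0$. The same holds for $B$ and for $B^T$. Applying this to the coordinate vectors, we see that $B_{ii}\ne0$ and $\re(\Delta_B/B_{ii})>0$.

The polynomial $B_{ii}$ is even and $B_{ii}(0)=1$, so its zeros are imaginary and nonzero. At a zero $\ii\tau$ the numbers $B_{12},B_{21}$ are imaginary, and $-B_{12}B_{21}=\det B=|p_K(\ii\tau)|^2$. Hence $|\Delta_B(\ii\tau)|\ge2|p_K(\ii\tau)|>0$.

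A rational function with positive real part in the right half-plane has only simple poles on the imaginary axis, with positive residues. Finally, $\Delta_B/B_{ii}$ is odd, $\deg B_{ii}$ is the largest even integer $\le K$, and $\deg\Delta_B$ is the largest odd integer $\le K$. This gives \eqref{eq:pf}.
\end{proof}

\subsection{The spectral curve}
Put $V_k^\pm=\frac14v_k^2\pm\frac12\dot v_k$. If $\dot y=J[v_k](z)y$, then
\begin{equation}\label{eq:schr}
-\ddot y^\pm+V_k^\pm y^\pm=\mu\,y^\pm,\qquad\mu=-z^2 .
\end{equation}
Let $\mathfrak S$ be the closure of $\{-z^2:z\in\Sigma\}$. A bounded real potential is called \emph{reflectionless} if its diagonal Green function has imaginary boundary values almost everywhere on the spectrum.

\begin{proposition}\label{prop:fg}
We have $\mathfrak S=[\mu_0,\mu_1]\cup\dots\cup[\mu_{2g},\infty)$, where $0\le\mu_0<\dots<\mu_{2g}$ and $g\le N/2$. If $N$ is even, then $\mu_0=0$. Both $V_0^+$ and $V_0^-$ are reflectionless potentials with spectrum $\mathfrak S$.
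\end{proposition}
\begin{proof}
By \eqref{eq:OE}, $A(t)$ converges along a sequence of times to an $N$-fold product $B$. So $\Delta$ and $R$ can be computed from $B$.

\emph{Zeros of $R$.} We count them on the imaginary axis. At each of the $2\lfloor N/2\rfloor$ zeros of $B_{22}$ we have $R\le0$, by \eqref{eq:R}. At each imaginary zero of $\Delta$ we have $R=|p_N|^2>0$. By \eqref{eq:pf}, $\Delta$ vanishes between any two consecutive zeros of $B_{22}$. If $N$ is odd, it also vanishes beyond the two extreme ones. If $N$ is even, then $R(\ii\tau)>0$ for large $|\tau|$, because $\deg\Delta<N$.

This produces at least $4\lfloor N/2\rfloor$ zeros of $R$, counted with multiplicity, in the closure of $\{\lambda\in\ii\R:R>0\}$. By \eqref{eq:R} there are two cases.
\begin{itemize}
\item[(a)] $\deg R=4\lfloor N/2\rfloor$. Then $R(\ii\tau)>0$ for large $|\tau|$, so $0\in\mathfrak S$.
\item[(b)] $N$ is odd and $\deg R=2N$. Then $R(\ii\tau)\to-\infty$, which gives two further zeros of the same kind.
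\end{itemize}
In both cases all zeros are accounted for, and they correspond under $\mu=-\lambda^{-2}$ to points of $\mathfrak S$. There are at most $N$ such points, so $g\le N/2$.

\emph{The Green function.} Let $z>0$, and evaluate $Y=A_{11}$ and $D=A_{12}-A_{21}$ at $\lambda=1/z$. Proposition~\ref{prop:A} gives $\dot Y=v_+Y-zD$ and $\dot D=2z(A_{22}-Y)$. With \eqref{eq:R} this yields
\[
\tfrac14\dot Y^2-\tfrac12Y\ddot Y+(V_0^++z^2)Y^2=z^2R(1/z).
\]
Differentiation gives the third-order linear equation satisfied by products of solutions of \eqref{eq:schr}. So $Y$ is a quadratic form in two such solutions.

The operator $-\partial_t^2+V_0^+=(\partial_t+\frac12v_+)(-\partial_t+\frac12v_+)$ is nonnegative and has a bounded potential. Hence $-z^2$ is in its resolvent set, and each of the two Weyl solutions decays exponentially at one end and grows at the other. Since $Y$ is bounded, it is a multiple of their product. For such a product, the left-hand side above is a quarter of the squared Wronskian. The diagonal Green function $\mathcal G$ therefore satisfies
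\[
\mathcal G(t,\mu)^2=\frac{A_{11}(t,1/z)^2}{4z^2R(1/z)},\qquad\mu=-z^2 .
\]
The right-hand side is a rational function of $\mu$. Its poles lie in $\mathfrak S$, since in case (b) it is bounded at $\mu=0$. It is nonnegative on $\R\setminus\mathfrak S$, and it is negative on $\mathfrak S$ except at finitely many points. This proves the claim for $V_0^+$. Interchanging $m$ and $n$ gives the claim for $V_0^-$.
\end{proof}

We use the following classical description of these potentials; see \cite{IM}, \cite{Craig} and \cite[Chapter~1]{GH}. Let $\vartheta$ be the Riemann theta function of the curve $w^2=\prod_{i=0}^{2g}(\mu-\mu_i)$, with $a$-cycles around the gaps. It is positive and $\mathbf Z^g$-periodic on $\R^g$, and $\vartheta=1$ if $g=0$. There are $C_{\mathfrak S}\in\R$ and $\boldsymbol\omega\in\R^g$ such that the reflectionless potentials with spectrum $\mathfrak S$ are exactly
\[
V_{\mathbf d}(t)=C_{\mathfrak S}-2\,\partial_t^2\log\vartheta(\boldsymbol\omega t+\mathbf d),\qquad\mathbf d\in\R^g .
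\]
For $\mu<\mu_0$, the solutions of $-\ddot y+V_{\mathbf d}\,y=\mu y$ that vanish at $-\infty$ are the multiples of
\begin{equation}\label{eq:BA}
e^{\Omega(\mu)t}\,\frac{\vartheta(\boldsymbol\omega t+\mathbf d+\mathbf a(\mu))}{\vartheta(\boldsymbol\omega t+\mathbf d)},\qquad
\Omega(\mu)=\frac12\int_\mu^{\mu_0}\frac{\prod_{i=1}^g(\mu_i^*-s)}{\sqrt{\prod_{i=0}^{2g}(\mu_i-s)}}\,ds .
\end{equation}
Here $\mathbf a(\mu)\in\R^g$ is the Abel image, based at $\infty$, of a point above $\mu$, and it does not depend on $\mathbf d$. The numbers $\mu_i^*$ are fixed by requiring the same integral over each gap to vanish.

\subsection{Exact solution}
Write $V_0^\pm=V_{\mathbf d^\pm}$ and $\mathbf a_k=\mathbf a(-z_k^2)$. Comparing growth rates, we have $\gamma(z)=\Omega(-z^2)$ for $z>0$. Lemma~\ref{lem:loc} and \eqref{eq:BA} give
\begin{equation}\label{eq:btheta}
b_k^\pm(t)=C_k^\pm\,e^{c_kt}\,\frac{\vartheta(\boldsymbol\omega t+\mathbf d^\pm+\mathbf a_k)}{\vartheta(\boldsymbol\omega t+\mathbf d^\pm)},\qquad c_k=\Omega(-z_k^2),
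\end{equation}
with constants $C_k^\pm>0$ fixed at $t=0$.

For $l\ge0$ let $\mathbf w_l^\pm\in\R^N$ have $k$-th component $z_k^{-l}b_k^\pm$ if $l$ is even and $z_k^{-l}b_k^\mp$ if $l$ is odd. Put $T_0^\pm=S_0=1$ and
\[
T_j^\pm=\det\big(\mathbf w_i^\pm\cdot\mathbf w_l^\pm\big)_{0\le i,l<j},\qquad S_j=\det\big(\mathbf w_i^\pm\cdot\mathbf w_{l+1}^\pm\big)_{0\le i,l<j}.
\]
The two signs give transposed matrices in $S_j$, so $S_j$ is well defined.

\begin{theorem}[Theta function formulas]\label{thm:exact}
With $b_k^\pm(t)$ given by \eqref{eq:btheta}, the $N$-peakon solution is, for all $t\in\R$,
\[
e^{2x_j}=\sum_{i=j}^N\frac{2\,T_i^+T_i^-}{S_iS_{i-1}},\qquad m_j=\frac{e^{2x_j}S_{j-1}^2}{T_j^+T_{j-1}^+},\qquad n_j=\frac{e^{2x_j}S_{j-1}^2}{T_j^-T_{j-1}^-}.
\]
\end{theorem}
\begin{proof}
Set $x_{N+1}=-\infty$. For $0\le j\le N$ let $\mathbf p_j^+,\mathbf p_j^-\in\R^N$ consist of the first and second components, respectively, of $F(x_{j+1},z_k)\,b_k$, $k=1,\dots,N$. Recall that $F(x,z_k)b_k=e^x\Phi_k(x)$. The matrices $(\sqrt{m_j}\,\varphi_k(x_j))$ and $(\sqrt{n_j}\,\psi_k(x_j))$ are orthogonal. So, for each sign, the vectors $\mathbf p_j^\pm$ are mutually orthogonal, and
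\[
|\mathbf p_{j-1}^+|^2=e^{2x_j}/m_j,\qquad|\mathbf p_{j-1}^-|^2=e^{2x_j}/n_j,\qquad\mathbf p_N^\pm=0 .
\]
By \eqref{eq:F}, $\mathbf p_j^\pm$ is a combination of $\mathbf w_0^\pm,\dots,\mathbf w_j^\pm$ with first coefficient $1$ and last coefficient $\ell_j^\pm\ne0$, where $\ell_0^\pm=1$ and
\begin{equation}\label{eq:ell}
\ell_j^+=-\tfrac12\big(1-e^{-2(x_j-x_{j+1})}\big)\,n_j\,\ell_{j-1}^- .
\end{equation}
Hence $\mathbf w_0^\pm,\dots,\mathbf w_{j-1}^\pm$ are linearly independent and orthogonal to $\mathbf p_j^\pm$. Cramer's rule gives $\ell_j^\pm=(-1)^jT_j^\pm/S_j$. For $j<N$ it follows that
\[
|\mathbf p_j^\pm|^2=(\ell_j^\pm)^2\,T_{j+1}^\pm/T_j^\pm=T_j^\pm T_{j+1}^\pm/S_j^2 ,
\]
which proves the formulas for $m_j$ and $n_j$. Substituting them into \eqref{eq:ell} gives $e^{2x_j}-e^{2x_{j+1}}=2T_j^+T_j^-/(S_jS_{j-1})$.
\end{proof}

At a fixed time, these determinants are a form of the solution of the discrete inverse beam problem in \cite{BS1}. The new ingredient is the time dependence \eqref{eq:btheta}.

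\subsection{Asymptotic behaviour of positions and masses}
For $0\le k\le N$ put
\[
\Theta_k(t)=\vartheta(\boldsymbol\omega t+\mathbf d^++\mathbf a_1+\dots+\mathbf a_k)\;\vartheta(\boldsymbol\omega t+\mathbf d^-+\mathbf a_1+\dots+\mathbf a_k).
\]

\begin{theorem}[$N$-peakon asymptotics]\label{thm:Nasym}
Let $\kappa=2\min_k(c_k-c_{k+1})>0$. There are constants $x_k^0$ such that, as $t\to\infty$,
\begin{align*}
x_k(t)&=c_kt+x_k^0+\frac12\log\frac{\Theta_k(t)}{\Theta_{k-1}(t)}+O(e^{-\kappa t}),\\
m_k(t)&=\hat m_k(t)+O(e^{-\kappa t}),\qquad n_k(t)=\hat n_k(t)+O(e^{-\kappa t}).
\end{align*}
The interaction decays at exactly this rate: $E\asymp e^{-\kappa t}$. The functions $\hat m_k,\hat n_k$ are quasi-periodic with frequency vector $\boldsymbol\omega$, and for all $t$
\begin{equation}\label{eq:sumN}
\hat m_k\hat n_k=4z_k^2,\qquad\hat s_k=4c_k+2\,\partial_t\log\frac{\Theta_k}{\Theta_{k-1}},\qquad\sum_{k=1}^N\hat s_k=4\sum_{k=1}^Nc_k=I_1 .
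\end{equation}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:chain}, $4\,\partial_t\log|y_k^\pm|=\hat s_k\pm(v_{k-1}+v_k)$. By \eqref{eq:chi}, $\partial_t\hat s_k=\frac12(v_{k-1}^2-v_k^2)$. Together they give the Darboux relation
\[
V_k^\mp=V_{k-1}^\pm-2\,\partial_t^2\log|y_k^\pm| .
\]
Suppose that $V_{k-1}^\pm=V_{\mathbf d}$. Since $y_k^\pm$ vanishes at $-\infty$, it is a multiple of \eqref{eq:BA} with $\mu=-z_k^2$. Hence $V_k^\mp=V_{\mathbf d+\mathbf a_k}$. By induction, $y_k^+/y_k^-$ is quasi-periodic and $y_k^+y_k^-$ is a constant multiple of $e^{2c_kt}\Theta_k/\Theta_{k-1}$.

This determines $q_k$ and $\hat s_k=4\dot q_k$. In particular $x_k=c_kt+O(1)$, so $E\asymp e^{-\kappa t}$, and \eqref{eq:OE} gives the error terms. Finally, $\sum_k\hat s_k$ is quasi-periodic and tends to $I_1$, so it is constant. Its mean is $4\sum_kc_k$.
\end{proof}

\begin{remark}
For $N=2$ the genus is at most one, so the limiting amplitudes are periodic. This is the situation of \cite[Corollary~7.6 and Proposition~7.9]{KS}. For general $N$, growth over each period \cite[Theorem~7.7]{KS} has the following counterpart. There is $T_0$ such that every gap $x_k-x_{k+1}$ is larger at time $t+T$ than at time $t$, whenever $t\ge0$ and $T\ge T_0$.
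\end{remark}

\section{Infinite support; peakon resolution}\label{sec:inf}
When $N=\infty$ we cannot count peaks, and \eqref{eq:locq} does not show that the mass near $q_k$ concentrates at a point. We use the conserved function $\Delta$ instead. Any mass outside the peakons would make $\Delta$ too large on the positive axis.

\subsection{Two integral estimates}
Write $p_K^{\rm ev}(\lambda)=\frac12\big(p_K(\lambda)+p_K(-\lambda)\big)$.

\begin{lemma}\label{lem:key}
For every $K$, every $K$-fold product $B$ and $i\in\{1,2\}$,
\[
\int_0^\infty\Big|\frac{p_K^{\rm ev}(\lambda)}{B_{ii}(\lambda)}-1\Big|\frac{d\lambda}{\lambda^2}\le\frac{\pi I_1}8 .
\]
\end{lemma}
\begin{proof}
The even polynomials $p_K^{\rm ev}$ and $B_{ii}$ have the same degree and equal $1$ at $0$. So
\[
\frac{p_K^{\rm ev}}{B_{ii}}=1+\sum_j\frac{a_j\lambda^2}{\lambda^2+\tau_j^2}
\]
for some real $a_j$. Comparing residues at $\ii\tau_j$, and using $|p_K^{\rm ev}(\ii\tau_j)|\le|p_K(\ii\tau_j)|$ and \eqref{eq:pf}, we get $|a_j|\le w_j/\tau_j$. The integral is therefore at most $\frac\pi4\sum_j2w_j/\tau_j^2$. Differentiating \eqref{eq:pf} at $0$ gives $\sum_j2w_j/\tau_j^2\le\Delta_B'(0)\le I_1/2$.
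\end{proof}

\begin{lemma}\label{lem:div}
If $N=\infty$, then
\[
\Lambda_K:=\int_1^\infty\frac{p_K^{\rm ev}(\lambda)}{\Delta(\lambda)}\,\frac{d\lambda}\lambda\to\infty\qquad(K\to\infty).
\]
\end{lemma}
\begin{proof}
Let $\lambda>0$ and $p=\lim_Kp_K$, and compute $\Delta$ from \eqref{eq:A} at $t=0$. For odd $l$, the trace of $M(dx_1)\cdots M(dx_l)\sigma_1$ is
\[
2\cosh\big(\theta(x_1)-\theta(x_2)+\dots+\theta(x_l)\big)\,dr(x_1)\cdots dr(x_l).
\]
The points are ordered, so the alternating sum is bounded by $\operatorname{Var}\theta+\sup|\theta|$. The product in \eqref{eq:A} equals $\det(e^{-|x_i-x_j|})$. Fredholm's series and the inequality between a determinant and singular values \cite[Chapter~3]{Simon} then give
\[
\Delta(\lambda)\le C\det(1+\lambda L_r)=C\det(1+\lambda e^{-\theta/2}L_re^{\theta/2})\le C\,p(\lambda).
\]
If $\frac13\le\lambda z_j\le3$ for some $j$, then $|p(-\lambda)|\le\frac12p(\lambda)$, so the even part of $p$ is at least $p/4$. Since $z_j\to0$, the set of such $\lambda\ge1$ has infinite measure with respect to $d\lambda/\lambda$. As $p_K^{\rm ev}$ increases to the even part of $p$, monotone convergence finishes the proof.
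\end{proof}

The two lemmas will be used in the following form. Let $B$ be a $K$-fold product and $\nu\ge0$. Then
\begin{equation}\label{eq:test}
\Delta(\lambda)\ge\frac{\lambda\nu}2B_{ii}(\lambda)\ \text{ for all }\lambda>0\qquad\Longrightarrow\qquad\nu\le\eta_K:=\frac{2+\pi I_1/4}{\Lambda_K},
\end{equation}
and $\eta_K\to0$. Indeed, the assumption gives $\frac\nu2\Lambda_K\le\int_1^\infty(p_K^{\rm ev}/B_{ii})\,\lambda^{-2}d\lambda\le1+\pi I_1/8$.

\subsection{The resolution theorem}
For a signed measure $\rho$, let $\|\rho\|_*$ be the supremum of $\int\phi\,d\rho$ over all $\phi$ with $|\phi|\le1$ and Lipschitz constant at most $1$.

\begin{theorem}[Peakon resolution]\label{thm:res}
Let the data be admissible, with $N\le\infty$. Then $\sum_k\hat s_k(t)\le I_1$ for all $t$, and as $t\to\infty$
\begin{gather*}
\Big\|m(t)-\sum_{k=1}^N\hat m_k(t)\,\delta_{q_k(t)}\Big\|_*+\Big\|n(t)-\sum_{k=1}^N\hat n_k(t)\,\delta_{q_k(t)}\Big\|_*\to0,\\
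\Big\|u(\cdot,t)+\frac14\sum_{k=1}^N\hat s_k(t)\,e^{-2|\cdot-q_k(t)|}\Big\|_{H^1(\R)}\to0 .
\end{gather*}
The mean velocities $c_k=\gamma(z_k)$ are strictly decreasing and satisfy $\sum_kc_k=I_1/4$.
\end{theorem}
\begin{proof}
The second limit follows from the first. Indeed, let $\rho=m+n-\sum_k\hat s_k\delta_{q_k}$ and $w=\frac14e^{-2|\cdot|}*\rho$. Then $\|w\|_\infty\le\frac12\|\rho\|_*$ and $\int(w_x^2+4w^2)\,dx=\int w\,d\rho\le2I_1\|w\|_\infty$.

For $N=1$, the relations \eqref{eq:three} hold without error and the formulas are exact. For $2\le N<\infty$ the theorem follows from Theorem~\ref{thm:Nasym}. Let $N=\infty$.

\emph{Step 1: cutting the line.} The function $\zeta\mapsto\int e^{-|x-\zeta|}\,d(m+n)(x)$ has integral $2I_1$, and $q_k-q_{k+1}\to\infty$. So we can choose $\zeta_k(t)$ in the middle third of $(q_{k+1},q_k)$ such that
\begin{equation}\label{eq:cut}
\int e^{-|x-\zeta_k|}\,d(m+n)(x)\to0 .
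\end{equation}
Put $Z_1=(\zeta_1,\infty)$ and $Z_k=(\zeta_k,\zeta_{k-1}]$. For a fixed $K$ put $Z_*=(-\infty,\zeta_K]$.

Let $A^Z$ be the transition matrix of the restriction of $M$ to $Z$. The product $A^{Z_1}\cdots A^{Z_K}A^{Z_*}$ is the series \eqref{eq:A} with each factor that straddles a cut replaced by $1$. The resulting error is bounded by a constant times $\sum_{k\le K}\iint_{y\le\zeta_k<x}e^{-2(x-y)}\,d(m+n)\,d(m+n)$. Hence, by \eqref{eq:cut}, for each fixed $\lambda$,
\begin{equation}\label{eq:fact}
A=A^{Z_1}\cdots A^{Z_K}A^{Z_*}+o(1).
\end{equation}
From \eqref{eq:eig} and \eqref{eq:locq} we also have
\begin{equation}\label{eq:low}
z_k=\iint\psi_k(x)G(x-y)\varphi_k(y)\,dn(x)\,dm(y)\le\tfrac12\sqrt{m(Z_k)\,n(Z_k)}+o(1).
\end{equation}
Let $\frac14Q_k$ be the coefficient of $\lambda^2$ in $A^{Z_k}$. It is a nonnegative diagonal matrix, it does not depend on $K$, and
\[
\tr Q_k=\iint_{Z_k\times Z_k}d(x,y)\,dm(x)\,dn(y),\qquad d(x,y)=1-e^{-2|x-y|}.
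\]

\emph{Step 2: excluding excess mass.} We claim that
\begin{equation}\label{eq:claim}
\limsup_{t\to\infty}\,(m+n)(Z_*)\le2\eta_K,\qquad\lim_{t\to\infty}\tr Q_k=0 .
\end{equation}
Take any sequence of times tending to infinity along which $M(Z_j)$ and $Q_j$, for $j\le K$, and $M(Z_*)$ converge. Denote the last two limits by $\bar Q_j$ and $M_*$. By \eqref{eq:low}, the limit of $M(Z_j)$ dominates entrywise a matrix with entries $m_j,n_j>0$ and $m_jn_j=4z_j^2$. Let $W_j$ be the corresponding factor. The function $\Delta$ is conserved and all coefficients in \eqref{eq:fact} are nonnegative, so for $\lambda>0$
\begin{equation}\label{eq:dom}
\Delta(\lambda)\ge\tr\Big[\Big(W_1+\frac{\lambda^2}4\bar Q_1\Big)\cdots\Big(W_K+\frac{\lambda^2}4\bar Q_K\Big)\Big(\bo+\frac\lambda2M_*\Big)\sigma_1\Big].
\end{equation}

First drop all the $\bar Q_j$. With $B=W_1\cdots W_K$ we get $\Delta\ge\frac\lambda2(n_*B_{11}+m_*B_{22})$. By \eqref{eq:test}, $m_*,n_*\le\eta_K$. This proves the first part of \eqref{eq:claim}.

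Next drop $M_*$ and all the $\bar Q_j$ except $\bar Q_k=\diag(Q',Q'')$. Put
\[
B'=W_{k+1}\cdots W_K\,(\sigma_1W_1\sigma_1)\cdots(\sigma_1W_{k-1}\sigma_1).
\]
Conjugation by $\sigma_1$ interchanges $m_j$ and $n_j$, so $W_kB'$ is a $K$-fold product. By cyclicity of the trace, \eqref{eq:dom} gives
\[
\Delta\ge\tr\Big[\Big(W_k+\frac{\lambda^2}4\bar Q_k\Big)B'\sigma_1\Big]\ge\frac{\lambda^2}4Q'B'_{12}+\frac\lambda2n_kB'_{22}\ge\frac\lambda2\min\Big(n_k,\frac{Q'}{m_k}\Big)(W_kB')_{22}.
\]
Hence $\min(n_k,Q'/m_k)\le\eta_K$, and in the same way $\min(m_k,Q''/n_k)\le\eta_K$. Now $m_k,n_k\ge4z_k^2/I_1$. Once $K$ is so large that $\eta_K<4z_k^2/I_1$, we conclude that $\limsup_t\tr Q_k\le I_1\eta_K$. Letting $K\to\infty$ proves the second part.

\emph{Step 3: concentration.} The function $d$ is a metric comparable to $\min(1,|x-y|)$. By averaging over $n$, choose $x_k\in Z_k$ with $n(Z_k)\int_{Z_k}d(x,x_k)\,dm\le\tr Q_k$. The triangle inequality then gives $m(Z_k)\int_{Z_k}d(y,x_k)\,dn\le2\tr Q_k$. The masses $m(Z_k)$ and $n(Z_k)$ are bounded below by \eqref{eq:low}. So Lemma~\ref{lem:id} applies for every $K$, and for each $k$
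\begin{equation}\label{eq:cell}
\big\|m|_{Z_k}-\hat m_k\delta_{q_k}\big\|_*+\big\|n|_{Z_k}-\hat n_k\delta_{q_k}\big\|_*\to0 .
\end{equation}

\emph{Step 4: summation.} Fix $t$ and $K$. Push $M(t)$ forward by a sequence of Borel maps with finite range that converge pointwise to the identity. Since $m(t)$ and $n(t)$ have the same null sets, the images are positive multipeakons of total mass $I_1$. By dominated convergence, the associated kernels converge to that of $L$ in the Hilbert--Schmidt norm, and the matrices $F(-\infty,z)$ converge locally uniformly for $z>0$. So the $z_k$ and the ratios $b_k^+/b_k^-$ converge. By \eqref{eq:chain}, so do the $\hat M_k$. Thus \eqref{eq:sumN} yields $\sum_{k\le K}\hat s_k(t)\le I_1$, and hence $\sum_k\hat s_k(t)\le I_1$.

Combining this with \eqref{eq:cell}, we obtain
\[
\sum_{k>K}\hat s_k\le I_1-\sum_{k\le K}\hat s_k=(m+n)(Z_*)+o(1).
\]
By \eqref{eq:claim}, the upper limit of the first expression in the theorem is at most $4\eta_K$. Averaging the last display in time, with $\hat s_k=4\dot q_k$, gives $0\le I_1-4\sum_{k\le K}c_k\le2\eta_K$. It remains to let $K\to\infty$.
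\end{proof}

\begin{remark}
The system is invariant under $(x,t)\mapsto(-x,-t)$. This replaces $A$ by $\sigma_1A^T\sigma_1$ and preserves $z_k$ and $R$. So the solution also resolves as $t\to-\infty$, with the same mean velocities.
\end{remark}

\section{Persistent exchange; degenerate cases}\label{sec:deg}
If $m_0=n_0$, then $v_+=0$, $\hat m_k=\hat n_k=2z_k$ and $c_k=z_k$. Theorem~\ref{thm:res} then reduces to the known splitting of positive CH solutions \cite{ET}. When $N$ is even or infinite, this is the only case in which even one amplitude settles down.

\begin{corollary}
Let the data be admissible, with $N$ even or infinite and $m_0\ne n_0$. Then none of the amplitudes $\hat s_k(t)$ has a limit as $t\to\infty$.
\end{corollary}
\begin{proof}
Suppose that $\hat s_k=4z_k\cosh\chi$ converges. Then $\chi$ converges, by continuity. The function $v_{k-1}$ is Lipschitz by \eqref{eq:lag} and \eqref{eq:chi}. So $\dot\chi$ is uniformly continuous and must tend to $0$. By \eqref{eq:chi}, $v_{k-1}$ has a limit $v_\infty$.

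For $z\ne z_1,\dots,z_{k-1}$, the transformations of Lemma~\ref{lem:chain} are bounded and have bounded inverses, so they preserve growth rates. Hence $\gamma(z)=\sqrt{z^2+v_\infty^2/4}$, and by continuity this holds for all $z>0$. If $N=\infty$, then $\gamma(z_j)\to0$ by Theorem~\ref{thm:res}. If $N$ is even, then $\gamma(z)=\Omega(-z^2)\to0$ as $z\to0$, because $\mu_0=0$. In both cases $v_\infty=0$, and therefore $\sum_jz_j=\sum_jc_j=I_1/4$.

We now work at $t=0$. The kernel $G$ reproduces $H^1(\R)$, so \eqref{eq:eig} gives $z_j\langle\varphi_j,\psi_j\rangle_{H^1}=1$. The $\psi_j$ form an orthonormal basis of $L^2(n_0)$. Hence $\sum_jz_j^2\|\varphi_j\|_{H^1}^2$ is the trace of $G$ on $L^2(n_0)$, which is $n_0(\R)/2$. The same holds with the components interchanged. Thus
\[
\sum_jz_j^2\|\varphi_j-\psi_j\|_{H^1}^2=\tfrac12I_1-2\sum_jz_j=0 .
\]
So $\varphi_j=\psi_j$, and \eqref{eq:eig} gives $\varphi_j\,(m_0-n_0)=0$ for all $j$. Since the $\varphi_j$ span $L^2(m_0)$, we get $m_0=n_0$, a contradiction.
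\end{proof}

Resolution into separating peakons fails for some nonnegative data that are not admissible.

\begin{example}[A bound pair]\label{ex:pair}
Take three peaks $x_1>x_2>x_3$ with $m_2=n_3=0$ and the other four masses positive. Put $E_j=e^{-2(x_j-x_{j+1})}$. Propositions~\ref{prop:lax} and~\ref{prop:A} do not require admissibility. So the coefficient of $\lambda^3$ in $\Delta$ and the number $\det(L^*L)$ are conserved. They equal
\[
\tfrac18\,m_1n_2m_3(1-E_1)(1-E_2)\qquad\text{and}\qquad\tfrac1{16}\,m_1m_3n_1n_2\,E_2(1-E_1)^2 .
\]
Both are positive, and every factor is bounded above. Hence $n_2$, $m_3$, $E_2$ and $1-E_2$ are bounded below. The second and third peaks never vanish, merge or separate.
\end{example}

\section{Conclusions}
For all admissible data, the solution of \eqref{eq:pde}--\eqref{eq:con} resolves into peakons. The eigenvalue $z_k$ fixes the product $\hat m_k\hat n_k$ of the two masses of the $k$-th peakon. Their ratio is driven by the single function $v_+(t)$, which is why peakons at arbitrarily large distances remain synchronized. The mean velocity is $\gamma(z_k)$, in place of the CH value $z_k$. For finitely many peakons, the whole motion is expressed in theta functions.

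Several questions are not settled here.
\begin{itemize}
\item For $N=\infty$ we have no rate of convergence, and we have not shown that the $\hat s_k$ are almost periodic.
\item The variation of $\theta$ enters only through Lemma~\ref{lem:div}. We do not know whether the divergence of $\Lambda_K$ is necessary for resolution.
\item The proofs use positivity throughout. Antipeakons, other signatures and Clifford algebras with more generators remain open.
\end{itemize}

\appendix
\section{Verification of the Lax equations}\label{app:lax}
We prove Proposition~\ref{prop:lax}. For labels $\xi,\eta,\zeta$ put
\[
\Gamma=\eps_{\xi\zeta}(\varrho_{\xi\zeta}^2+1)+\eps_{\eta\zeta}(\varrho_{\eta\zeta}^2-1)-\eps_{\xi\eta}(\varrho_{\xi\zeta}^2-\varrho_{\eta\zeta}^2).
\]
If the labels are distinct, $\Gamma$ equals $2\eps_{\xi\zeta}$ times $1$, $\varrho_{\xi\zeta}^2$ or $\varrho_{\eta\zeta}^2$, according as the middle label is $\zeta$, $\xi$ or $\eta$. It equals $0$ if $\zeta=\xi$, it equals $2\eps_{\xi\zeta}$ if $\zeta=\eta$, and it equals $2\eps_{\xi\zeta}\varrho_{\xi\zeta}^2$ if $\xi=\eta$. Since $\varrho$ is multiplicative along ordered triples, in all cases
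\begin{equation}\label{eq:Gam}
\varrho_{\xi\eta}\,\Gamma=2\,\eps_{\xi\zeta}\,\varrho_{\xi\zeta}\,\varrho_{\zeta\eta}.
\end{equation}
The logarithmic time derivative of the kernel of $L$ is
\[
\frac{\dot\beta}\beta(\xi)+\frac{\dot\alpha}\alpha(\eta)-\eps_{\xi\eta}\big(\dot X(\xi)-\dot X(\eta)\big).
\]
By \eqref{eq:lag}, the coefficient of $dn(\zeta)$ in this expression is $\Gamma/4$. The coefficient of $dm(\zeta)$ is the same with $\xi$ and $\eta$ interchanged. By \eqref{eq:Gam}, these two parts contribute $P_nL$ and $-LP_m$. Thus $\dot L=P_nL-LP_m$, which is the first equation.

For the other two, write $\eps=\eps_{\xi\zeta}$, $\varrho=\varrho_{\xi\zeta}$ and $\varkappa_\pm=\varrho\,e^{\pm(X(\zeta)-X(\xi))}$. Checking the three values of $\eps$ gives
\[
\eps(\varrho^2+1)\pm\varrho^2=2\eps\varkappa_\pm\pm1,\qquad\eps(\varrho^2-1)\pm\varrho^2=\pm(2\varkappa_\pm-1).
\]
Inserting this into \eqref{eq:lag}, we obtain
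\[
\partial_t(\alpha e^{\pm X})=P_m(\alpha e^{\pm X})\pm L^*(\beta e^{\pm X})\mp\frac{v_+}2\,\alpha e^{\pm X}.
\]
Interchanging $m$ and $n$ gives the equation for $\beta e^{\pm X}$. These are the entries of the equations for $f$ and $h$.

\section{The growth rate as a Martin function}\label{app:martin}
We prove Proposition~\ref{prop:martin}.

\subsection*{Step 1: Uniqueness}
The set $\Sigma\cup\mathcal Z$ is closed and not polar. The difference of two functions with the stated properties is bounded and harmonic on its complement. It has boundary values $0$ outside the countable set $\mathcal Z\cup\{\infty\}$. By the extended maximum principle \cite[Theorem~3.6.9]{Ransford}, it vanishes.

Put $\gamma_t(z)=t^{-1}\log\|U(t,z)\|$. It now suffices to show that every sequence $t_i\to\infty$ has a subsequence along which $\gamma_t$ converges to a function with the stated properties.

\subsection*{Step 2: Bounds}
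The Hermitian part of $J[v_+](z)$ has norm at most $|\re z|+I_1/4$. Every solution satisfies
\[
\frac d{dt}\re(y^+\overline{y^-})=|y|^2\re z,\qquad|y|^2\ge2\,|\re(y^+\overline{y^-})| .
\]
Taking $y(0)=(1,\pm1)^T$, with the sign of $\re z$, we find
\begin{equation}\label{eq:gb}
|\re z|\le\gamma_t(z)\le|\re z|+I_1/4 .
\end{equation}

\subsection*{Step 3: Local diagonalization}
Let $z_0\notin\mathcal Z$. Near $z_0$ the matrix $\mathcal S(t,z)=A(t,1/z)\sigma_1$ is analytic in $z$ and bounded uniformly in $t$. Its eigenvalues $\nu_\pm=\frac12\Delta\pm\sqrt R$ are distinct and independent of $t$. So its spectral projections $\Pi_\pm(t,z)$ are analytic and uniformly bounded, and by Cauchy's estimates they are equicontinuous in $z$.

Choose unit vectors $e_\pm(t)$ in the ranges of $\Pi_\pm(t,z_0)$. Let $\mathcal C(t,z)$ be the matrix with columns $\Pi_\pm(t,z)e_\pm(t)$. On a disc centred at $z_0$ and independent of $t$, both $\mathcal C$ and $\mathcal C^{-1}$ are uniformly bounded.

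By Proposition~\ref{prop:A}, $\mathcal C(t)^{-1}U(t)\,\mathcal C(0)=\diag(d_+,d_-)$. Since $\det U=1$, we have $|d_+d_-|\asymp1$. Thus
\[
\gamma_t=|\ell_t|+O(1/t),\qquad\ell_t=t^{-1}\log|d_+| .
\]
The functions $\ell_t$ are harmonic, and they are uniformly bounded for $t\ge1$ by \eqref{eq:gb}. Cover $\CC\setminus\mathcal Z$ by countably many such discs. Along a subsequence, $\gamma_t$ converges locally uniformly to a function $\gamma$ that satisfies \eqref{eq:gb} and is locally of the form $|\ell|$, with $\ell$ harmonic. Off the imaginary axis $\gamma>0$, so $\gamma$ is harmonic there.

\subsection*{Step 4: The imaginary axis}
Let $z_0\in\ii\R\setminus\mathcal Z$. We have
\[
U(t,-\bar z)=\sigma_3\overline{U(t,z)}\sigma_3,\qquad\mathcal S(t,-\bar z)=-\sigma_3\overline{\mathcal S(t,z)}\sigma_3 .
\]
So the isometry $y\mapsto\sigma_3\bar y$ maps a solution at $z$ lying in the eigenline for $\nu$ to a solution at $-\bar z$ lying in the eigenline for $-\bar\nu$. At $z_0$ the number $\Delta$ is imaginary and $R$ is real.

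If $R>0$ there, then $-\bar\nu_\pm=\nu_\mp$. Hence $\ell(-\bar z)=-\ell(z)$ near $z_0$, and $\gamma(z_0)=0$.

If $R<0$ there, then $-\bar\nu_\pm=\nu_\pm$, and $\ell(-\bar z)=\ell(z)$. Since $\ell$ does not vanish off the axis, it has the same sign on both half-discs. Therefore $\gamma=\pm\ell$ is harmonic near $z_0$. This completes the proof.

\begin{thebibliography}{99}
\bibitem{BSS} R.~Beals, D.~H.~Sattinger and J.~Szmigielski. Multipeakons and the classical moment problem. \emph{Adv. Math.}, 154:229--257, 2000.
\bibitem{BS1} R.~Beals and J.~Szmigielski. A 2-component Camassa--Holm equation, Euler--Bernoulli beam problem and non-commutative continued fractions. arXiv:2011.05964.
\bibitem{BS2} R.~Beals and J.~Szmigielski. A generalization of the beam problem: connection to multi-component Camassa--Holm dynamics. arXiv:2509.14639.
\bibitem{CH} R.~Camassa and D.~D.~Holm. An integrable shallow water equation with peaked solitons. \emph{Phys. Rev. Lett.}, 71:1661--1664, 1993.
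\bibitem{Craig} W.~Craig. The trace formula for Schr\"odinger operators on the line. \emph{Comm. Math. Phys.}, 126:379--407, 1989.
\bibitem{ET} J.~Eckhardt and G.~Teschl. On the isospectral problem of the dispersionless Camassa--Holm equation. \emph{Adv. Math.}, 235:469--495, 2013.
\bibitem{EL} B.~Eichinger and M.~Luki\'c. Stahl--Totik regularity for continuum Schr\"odinger operators. arXiv:2001.00875.
\bibitem{GW} X.~Geng and H.~Wang. Coupled Camassa--Holm equations, $N$-peakons and infinitely many conservation laws. \emph{J. Math. Anal. Appl.}, 403:262--271, 2013.
\bibitem{GH} F.~Gesztesy and H.~Holden. \emph{Soliton Equations and Their Algebro-Geometric Solutions, Vol.~I}. Cambridge University Press, 2003.
\bibitem{HNS} A.~N.~W.~Hone, V.~S.~Novikov and J.~Szmigielski. Vector peakon equations and isospectral flows in Clifford algebras. arXiv:2606.17238.
\bibitem{IM} A.~R.~Its and V.~B.~Matveev. Schr\"odinger operators with finite-gap spectrum and $N$-soliton solutions of the Korteweg--de Vries equation. \emph{Theoret. and Math. Phys.}, 23:343--355, 1975.
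\bibitem{KS} A.~Karlson and J.~Szmigielski. Two-peakon dynamics in the Clifford algebra generalization of the Camassa--Holm equation. arXiv:2608.08194.
\bibitem{LP} T.~Lam and P.~Pylyavskyy. Total positivity in loop groups I: whirls and curls. arXiv:0812.0840.
\bibitem{Li} L.-C.~Li. Factorization problem on the Hilbert--Schmidt group and the Camassa--Holm equation. \emph{Comm. Pure Appl. Math.}, 61:186--209, 2008.
\bibitem{Ransford} T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.
\bibitem{Simon} B.~Simon. \emph{Trace Ideals and Their Applications}. Second edition, American Mathematical Society, 2005.
\bibitem{VS} A.~P.~Veselov and A.~B.~Shabat. Dressing chains and the spectral theory of the Schr\"odinger operator. \emph{Funct. Anal. Appl.}, 27:81--96, 1993.
\end{thebibliography}

\end{document}
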